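\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\newtheorem{theor}{\hspace{1cm}{\sc Theorem}}[section]
\newtheorem{propos}[theor]{\hspace{1cm}{\sc Proposition}}
\newtheorem{corol}[theor]{\hspace{1cm}{\sc Corollary}}
\newtheorem{lemma}[theor]{\hspace{1cm}{\sc Lemma}}
\theoremstyle{definition}
\newtheorem{defin}[theor]{\hspace{1cm}{\sc Definition}}
\newtheorem{exa}[theor]{\hspace{1cm}{\sc Example}}
\newtheorem{rem}[theor]{\hspace{1cm}{\sc Remark}}
\newcommand{\conv}{\mathop{\rm conv}\nolimits}
\newcommand{\Trop}{\mathop{\rm Trop}\nolimits}
\newcommand{\In}{\mathop{\rm in}\nolimits}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\K{\mathbb K}
\def\CC{({\mathbb C}\setminus 0)}

\begin{document}

\title{Affine Pl\"ucker formulas for curves with any number of nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
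A Laurent polynomial $F(x_1,x_2,t_1,\ldots,t_k)$ defines a family of plane curves with parameter $t$. We compute the tropical fan of the set of parameters at which the curve has $\delta$ nodes, and, for $k=\delta$, the number of such parameters. The number $\delta$ and the Newton polygon of the curves are arbitrary. The polynomial $F$ is generic, and our only assumption on its Newton polytope is that its fibers over the lattice points of the polygon are lattice polytopes. The answer is an explicit piecewise polynomial function of the support functions of these fibers. It is an affine Thom polynomial in the sense of Esterov, who treated the case $\delta=2$. For an arbitrary $F$, the same expression is an upper bound.

We also compute the initial cycles of Severi varieties for all generic concave weights, which extends the description of the extreme monomials of the discriminant to any number of nodes. Finally, although the tropical fan of a Severi variety is not in general a subfan of the secondary fan, we prove that Mikhalkin's multiplicities extend uniquely to a balanced subfan of it, and that this subfan is Poincar\'e dual to the Severi variety in the secondary toric variety.
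\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{Nodal fibers of affine maps}\label{Snot}

How many curves in a $\delta$-parameter family have $\delta$ nodes? Thom polynomials and node polynomials (\cite{Kz}, \cite{KP}) answer this question for proper families that are sufficiently generic everywhere. A family given by a generic polynomial with a prescribed Newton polytope is not of this kind: as the parameter tends to infinity, the ambient toric surface breaks into pieces, and the curves degenerate in a non-generic way.

Esterov \cite{E} proposed to treat such families in the {\it affine cohomology} (the ring of conditions) of the torus of parameters. There the class of a subvariety is its tropical fan, or, equivalently, a continuous piecewise polynomial function modulo the ideal generated by linear functions (\cite{Br}, \cite{FS}). For instance, a hypersurface is represented by the support function of its Newton polytope. He posed the problem of computing the classes of multisingularity strata in this ring, and solved it in codimension 2, for hypersurfaces of any dimension whose Newton polytope satisfies certain versality and smoothness conditions. The form of the answer for more nodes was left as a conjecture. We shall give an answer for plane curves with any number of nodes.

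Let $\Delta\subset\R^2$ be a lattice polygon, $A=\Delta\cap\Z^2$, and let $\C^A$ be the space of polynomials $f=\sum_{a\in A}c_ax^a$. We call $f$ {\it $\delta$-nodal}, if its Newton polygon is $\Delta$, its restrictions to the edges of $\Delta$ have no multiple roots in the torus, and the singular locus of the curve $f=0$ in $\CC^2$ consists of $\delta$ nodes. Such polynomials form a locally closed set of pure codimension $\delta$, possibly empty (see e.g. \cite{M}, \cite{KS}). Its closure $V_\delta\subset\C^A$ is the {\it Severi variety}. Reducible curves are allowed.

The {\it concave hull} of a function $\xi:A\to\R\cup\{-\infty\}$, finite at the vertices of $\Delta$, is the smallest concave function $\hat\xi$ on $\Delta$ such that $\hat\xi\geqslant\xi$ on $A$. Its domains of linearity form the {\it subdivision of $\xi$}. We identify $\hat\xi$ with its restriction to $A$. The function $\xi$ is {\it concave} if $\hat\xi=\xi$, and {\it strictly concave} if every point of $A$ is a vertex of its subdivision. Concave functions form a closed convex cone $\mathcal C\subset\R^A$, whose interior consists of the strictly concave ones.

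For a subdivision $\tau$, let $\sigma_\tau\subset\mathcal C$ be the relatively open cone of concave functions with this subdivision. Let $\Lambda_\tau$ be the lattice of functions in the linear span of $\sigma_\tau$ that take integer values at the vertices of $\tau$.

\begin{defin}[\cite{M}, \cite{Sh}]
A subdivision $\tau$ is {\bf $\delta$-nodal}, if it consists of triangles and parallelograms, all points of $A\cap\partial\Delta$ are among its vertices, and $\dim\sigma_\tau=|A|-\delta$. Its {\bf multiplicity} $m(\tau)$ is the product of the doubled areas of its triangles.
\end{defin}

For $J\subset A$, we write $\xi<_J\omega$ if $\xi<\omega$ on $J$ and $\xi=\omega$ on $A\setminus J$.

\subsection{Initial cycles of Severi varieties}

For $\omega\in\R^A$, let $\In_\omega V_\delta$ be the scheme defined by the highest $\omega$-weight parts of the equations of $V_\delta$. For generic $\omega$ (that is, outside finitely many hyperplanes), its cycle is a combination of coordinate planes.

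\begin{theor}\label{th1}
For generic strictly concave $\omega$ and $J\subset A,\ |J|=\delta$, the multiplicity of the plane $\{c_a=0,\ a\in J\}$ in $\In_\omega V_\delta$ equals
$$\mu_\omega(J)=\sum_\tau m(\tau)\cdot\bigl[\Z^{A\setminus J}:\Lambda_\tau|_{A\setminus J}\bigr],$$
where $\tau$ runs over the $\delta$-nodal subdivisions such that $\nu<_J\omega$ for some $\nu\in\sigma_\tau$.
\end{theor}

By \cite{KSZ}, this gives the vertices of the Chow polytope of $V_\delta$ for all generic concave weights. For $\delta=1$, these are the extreme monomials of the discriminant that correspond to unimodular triangulations \cite{GKZ}.

\begin{defin}
The {\bf affine Thom polynomial} of $\delta$ nodes is the function
$$\Theta_\delta(\omega)=\sum_{|J|=\delta}\mu_\omega(J)\prod_{a\in J}\omega(a).$$
\end{defin}

It extends to a continuous piecewise polynomial function on $\mathcal C$, see Section \ref{Sthom}.

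\subsection{Affine Pl\"ucker formulas}\label{Sintropl}

Let $P\subset\R^2\times\R^k$ be a lattice polytope projecting onto $\Delta$. Denote its fiber over $a\in A$ by $P_a\subset\R^k$, and let $h_a(w)=\max_{b\in P_a}\langle w,b\rangle$ be the support function. The function $h(w):a\mapsto h_a(w)$ is concave for every $w$, so we have a piecewise linear map $h:\R^k\to\mathcal C$. We say that $P$ has {\it lattice fibers}, if every $P_a$ is a lattice polytope.

\begin{exa}
Multiples of the standard simplex and their products have lattice fibers, and so does every lattice polytope given by a totally unimodular system of inequalities. For $k=1$, one can take $P_a=[p(a),q(a)]$ with any integer-valued convex $p$ and concave $q\geqslant p$. An arbitrary $P$ acquires lattice fibers after a dilation of $\R^k$.
\end{exa}

Choose a complete rational fan $\Sigma$ in $\R^k$ such that $h$ is linear on its (relatively open) cones. For $J\subset A$ and a cone $\kappa\in\Sigma$ of codimension $|J|$, let $m_J(\kappa)$ be the lattice mixed volume of the faces of $P_a,\ a\in J$, supported by $\kappa$. Set $m_\varnothing(\kappa)=1$. Let $N_\kappa$ be the lattice of integer points in the span of $\kappa$.

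\begin{theor}\label{th2}
Assume that $P$ has lattice fibers, and let $F(x,t)=\sum_{a\in A}c_a(t)x^a$ be a generic polynomial with Newton polytope $P$. Let $D\subset\CC^k$ be the set of all $t$ such that $F(\cdot,t)$ is $\delta$-nodal.

1) The set $D$ is empty or has pure codimension $\delta$. Its class in the affine cohomology of $\CC^k$ is represented by the piecewise polynomial function $\Theta_\delta\circ h$.

2) Let $k=\delta$, and fix a generic strictly concave $\eta\in\R^A$. Then
$$|D|=\sum m_J(\kappa)\, m(\tau)\,|\det\varphi|.$$
The sum is over all $J\subset A$, cones $\kappa\in\Sigma$ of codimension $|J|$ and $\delta$-nodal subdivisions $\tau$, such that $\nu<_Jh(w)+\eta$ for some $w\in\kappa$ and $\nu\in\sigma_\tau$. The map $\varphi:N_\kappa\oplus\Lambda_\tau\to\Z^{A\setminus J}$ is the linear extension of $(w,\nu)\mapsto(\nu-h(w))|_{A\setminus J}$.
\end{theor}

Part 2 is a correspondence theorem for families: it counts nodal fibers of $F$ by nodal tropical curves $\nu$, with non-negative weights. For $k>\delta$, Theorem \ref{thfan} gives a similar formula for the tropical fan of $D$. If all $P_a$ equal the standard $\delta$-dimensional simplex, then $|D|$ is the degree of $V_\delta$, computed by Mikhalkin \cite{M}. No smoothness or ampleness is required of $\Delta$, so the theorem covers curves of every genus.

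\begin{corol}\label{corbound}
Let $k=\delta$, and let $F$ be any polynomial whose Newton polytope $P$ projects onto $\Delta$. Choose an integer $M>0$ such that all $MP_a$ are lattice polytopes, and let $N$ be the sum in Theorem \ref{th2}.2 for these polytopes. Then $D$ has at most $N/M^\delta$ isolated points.
\end{corol}

\subsection{Severi varieties and the secondary fan}

The cones of the {\it secondary fan} \cite{GKZ} consist of the functions $w\in\R^A$ with a given subdivision and a given set $\{a\,|\,w(a)<\hat w(a)\}$. Those contained in $\mathcal C$ are the cones $\sigma_\tau$. Let $X_{\rm sec}$ be the toric variety of this fan modulo affine functions. It parameterizes curves on degenerations of the toric surface (\cite{Al}, \cite{KH}). It contains the chart $U/G$, where $U\subset\C^A$ consists of the polynomials with Newton polygon $\Delta$, and $G=\CC^3$ rescales $f,x_1$ and $x_2$. Let $[\overline V_\delta]$ be the cycle of the closure of $(V_\delta\cap U)/G$, in which every component is divided by the order of its generic stabilizer in $G$.

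It was once expected that the tropical fan of $V_\delta$ is a subfan of the secondary fan, as it is for $\delta=1$. Katz \cite{Ka} disproved this, see also \cite{Y2}. In the cohomology of $X_{\rm sec}$, however, the Severi variety is represented by such a subfan.

\begin{theor}\label{th3}
1) There is a unique balanced rational weight $\mathfrak S_\delta$ on the codimension $\delta$ cones of the secondary fan that equals $m(\tau)/[\Lambda_\tau:\Lambda_\tau\cap\Z^A]$ on $\sigma_\tau$ for every $\delta$-nodal $\tau$, and vanishes on the other cones contained in $\mathcal C$.

2) It is non-negative, and is represented by the piecewise polynomial function $w\mapsto\Theta_\delta(\hat w)$.

3) We have $\mathfrak S_\delta\cap[X_{\rm sec}]=[\overline V_\delta]$ in the rational Chow group of $X_{\rm sec}$.
\end{theor}

Here balanced weights are identified with Chow cohomology classes as in \cite{FS}.

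\subsection{Relation to tropical enumeration}

In \cite{E}, tropical correspondence theorems are deduced from the tropical fans of multisingularity strata. We go in the opposite direction. The difficulty is that a correspondence theorem sees only tropical curves, that is, the concave hulls of tropical polynomials. It says nothing about the coefficients hidden below the hull, whereas many cones of $\Trop V_\delta$ are defined by conditions on these coefficients. Such cones cannot simply be ignored, because the coefficients $c_a(t)$ of a family do vanish. We show that, after a displacement by a strictly concave function, a family with lattice fibers meets $\Trop V_\delta$ only in cones on which the concave hull is injective. The total contribution of these cones can be read off from Mikhalkin's theorem. The reduction works in every dimension and for every multisingularity, see Proposition \ref{propin} and Theorem \ref{thfan}.

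The tropical fan of the discriminant is described in \cite{GKZ} and \cite{DFS}, and that of the binodal stratum in \cite{E} and, for univariate polynomials, in \cite{DHT}. For arbitrary $\delta$, the closest earlier work is \cite{Y1}, where the cones of $\Trop V_\delta$ with subdivisions of maximal rank are described, and Mikhalkin's multiplicities are interpreted as tropical intersection numbers. Our Proposition \ref{propsev} is a version of that result. We also use orthant shooting (\cite{DFS}, \cite{Fi}) and the tropicalization of the graph of a generic map from tropical elimination theory (\cite{EK}, \cite{ST}).

\begin{rem}
We do not compute the whole fan $\Trop V_\delta$, or the initial cycles for non-concave weights. Thus, for polytopes without lattice fibers, we obtain only the upper bound, and we make no claim about the conjecture in \cite{E}. In higher dimensions, our reduction becomes explicit only when a correspondence theorem is available.
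\end{rem}

\section{The visible part of a tropical fan}

In Sections \ref{Shull} and \ref{Svis}, we single out the part of a tropical fan that is detected by point conditions. In Section \ref{Ssev}, we compute it for Severi varieties.

Unless Severi varieties are mentioned, $A$ may be any finite subset of $\Z^n$ with $n$-dimensional convex hull $\Delta$. We denote by $V\subset\C^A$ a reduced algebraic set of pure dimension $r=|A|-\delta$, invariant under multiplication by scalars, such that each of its components contains a polynomial with Newton polytope $\Delta$. We use the $\max$ convention, so the tropicalization of a Puiseux series is minus its valuation.

\subsection{Concave hulls}\label{Shull}

\begin{lemma}\label{ltouch}
Let $\omega$ be strictly concave. Then $\xi<_J\omega$ if and only if $\hat\xi<_J\omega$. In this case, all points of $A\setminus J$ are vertices of the subdivision of $\xi$.
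\end{lemma}
{\sc Proof.} Either relation implies $\xi\leqslant\omega$. Hence, whenever $a=\sum\lambda_bb$ is a convex combination of other points of $A$, we have $$\sum\lambda_b\xi(b)\leqslant\sum\lambda_b\omega(b)<\omega(a).$$ The number $\hat\xi(a)$ is the maximum of $\xi(a)$ and all sums on the left. So $\hat\xi(a)\leqslant\omega(a)$, with equality if and only if $\xi(a)=\omega(a)$. In the case of equality, $\xi(a)$ exceeds all of these sums, which means that $a$ is a vertex. $\quad\Box$

\subsection{Visible cones}\label{Svis}

\begin{defin}
A {\bf weighted cone} is a triple $(\sigma,\Lambda,m)$, where $\sigma$ is a relatively open rational $r$-dimensional polyhedral cone contained in some $\sigma_\tau$, the lattice $\Lambda\subset\Lambda_\tau$ has the same span as $\sigma$, and $m>0$. For a finite list $\mathfrak V$ of weighted cones and a constant $r$-form $\alpha$ on $\R^A$, set
$$\mathfrak V_\alpha(\nu)=\sum_{(\sigma,\Lambda,m)\in\mathfrak V,\ \sigma\ni\nu}m\,|\alpha(\Lambda)|,$$
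where $\alpha(\Lambda)$ is the value of $\alpha$ on a basis of $\Lambda$. Two lists are {\bf equivalent}, if, outside a finite union of cones of dimension less than $r$, they give the same functions $\mathfrak V_\alpha$ for all $\alpha$.
\end{defin}

A component $W$ of $V$ may lie in a coordinate plane; this happens even for Severi varieties (Example \ref{exdiam}). Let $\C^B$ be the smallest coordinate plane containing $W$, and let $\Trop W\subset\R^B$ be the tropical fan of $W\cap\CC^B$. We extend its points by $-\infty$ to $A\setminus B$. Subdivide $\Trop W$ into relatively open cones, on each of which the subdivision of $\xi$ is constant. Then the map $\xi\mapsto\hat\xi$ is linear on every cone.

\begin{defin}
An $r$-dimensional cone $C\subset\Trop W$ is {\bf visible}, if $\xi\mapsto\hat\xi$ is injective on it. It then defines the weighted cone $(\hat C,\Lambda_C,m_C)$, where $\hat C$ and $\Lambda_C$ are the images of $C$ and of the integer lattice of its span, and $m_C$ is the multiplicity of $C$. The list of these weighted cones, over all components $W$, is the {\bf visible part} of $V$.
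\end{defin}

Let $Z\subset\R^A$ be the closure of the image of all other cones of the fans $\Trop W$, including the non-maximal ones. We have $\dim Z<r$.

Let $\K$ be the field of Puiseux series, and fix a vertex $a_0$ of $\Delta$. Let $\nu\in\mathcal C\setminus Z$, $\nu(a_0)=0$. Assume that the points $\mathfrak p_1,\ldots,\mathfrak p_{r-1}\in\Q^n$ lie in the relative interiors of facets of the tropical hypersurface of $\nu$, and that these facets are dual to the edges $[a_i,b_i]$ of the subdivision of $\nu$. Set
$$\alpha=d\nu(a_0)\wedge\bigwedge_{i=1}^{r-1}d\bigl(\nu(a_i)-\nu(b_i)\bigr).\eqno{(1)}$$

\begin{lemma}\label{lpoints}
Let $\mathfrak V$ be the visible part of $V$, and assume that $\alpha$ does not vanish on any of its cones that contain $\nu$. Let $p_i\in(\K\setminus0)^n$ be generic points with tropicalizations $\mathfrak p_i$. Consider the polynomials $f\in V(\K)$ such that $c_{a_0}=1$, $f(p_1)=\ldots=f(p_{r-1})=0$, and the tropicalization of $f$ has concave hull $\nu$. Their number, counted with intersection multiplicities, equals $\mathfrak V_\alpha(\nu)$.
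\end{lemma}
{\sc Proof.} Since the points are generic, every such $f$ lies in a single component $W$, and in its torus $(\K\setminus0)^B$. Since $\nu\notin Z$, every $\xi\in\Trop W$ with $\hat\xi=\nu$ lies in a visible cone $C$.

The condition $f(p_i)=0$ tropicalizes to the corner locus of the function $\xi\mapsto\max_a(\xi(a)+\langle a,\mathfrak p_i\rangle)$. On $C$, it is enough to take this maximum over the vertices of the subdivision. Near our point $\xi$, it is enough to take it over $a_i$ and $b_i$. So $\xi$ is an isolated point of the intersection of $\Trop W$ with the tropicalized conditions, and the local tropical intersection number is $m_C|\alpha(\Lambda_C)|$.

By \cite[Section 5]{OP}, the local tropical intersection number at an isolated point equals the number of points of the algebraic intersection over it, counted with multiplicities. It remains to sum over $C$. $\quad\Box$

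\subsection{The visible part of the Severi variety}\label{Ssev}

We use Mikhalkin's theorem in its local form, see \cite[Theorem 1]{M} and, for Puiseux series, \cite[Theorem 3 and its proof]{Sh}. The case of reducible curves follows by applying it to the components.

\begin{theor}[Mikhalkin]\label{thmikh}
Let $r=|A|-\delta$, and let $p_1,\ldots,p_{r-1}\in(\K\setminus0)^2$ be generic points whose tropicalizations belong to a certain open dense subset of $(\R^2)^{r-1}$. Then the tropicalization of every $\delta$-nodal curve through these points has a $\delta$-nodal subdivision. Every tropical curve through the tropicalized points, whose subdivision $\tau$ is $\delta$-nodal, arises from exactly $m(\tau)$ such curves.
\end{theor}

All of these curves have intersection multiplicity 1. Indeed, the variety of tuples $(f,p_1,\ldots,p_{r-1})$ with $f\in V_\delta$, $c_{a_0}=1$ and $f(p_i)=0$ is generically reduced, because nodal curves are reduced. So its projection to the space of points is \'etale over a generic configuration.

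\begin{propos}\label{propsev}
The visible part of $V_\delta$ is equivalent to the list of the weighted cones $(\sigma_\tau,\Lambda_\tau,m(\tau))$ over all $\delta$-nodal subdivisions $\tau$.
\end{propos}
{\sc Proof.} Consider any $r$-dimensional cone $\sigma\subset\sigma_\tau$, invariant under adding constants, where $\tau$ is an arbitrary subdivision. A function in its span is determined by its value at $a_0$ and its increments along the edges of $\tau$. So we can choose $r-1$ edges such that the form $(1)$ is non-zero on $\sigma$. As $\nu$ runs over an open subset of $\sigma$, and the points $\mathfrak p_i$ run over the corresponding edges of its tropical curve, the configuration $(\mathfrak p_i)$ sweeps out an open subset of $(\R^2)^{r-1}$. Indeed, the only equations relating them are $\langle a_i-b_i,\mathfrak p_i\rangle=\nu(b_i)-\nu(a_i)$. Thus, for a dense set of $\nu\in\sigma$, we can choose the points so that Theorem \ref{thmikh} applies.

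First let $\sigma$ be a cone of the visible part $\mathfrak V$. For generic $\nu\in\sigma$, all cones of $\mathfrak V$ through $\nu$ have the same span. By Lemma \ref{lpoints}, there is a nodal curve over $\nu$ through the points $p_i$. So $\tau$ is $\delta$-nodal.

Now let $\sigma=\sigma_\tau$ for a $\delta$-nodal $\tau$. Every cone of $\mathfrak V$ that meets $\sigma_\tau$ is an open subset of it. Lemma \ref{lpoints} and Theorem \ref{thmikh} give $\mathfrak V_\alpha=m(\tau)$ on a dense subset of $\sigma_\tau\setminus Z$, and hence on all of it, because $\mathfrak V_\alpha$ is locally constant there. All $r$-forms on $\sigma_\tau$ are proportional, so it remains to prove that $|\alpha(\Lambda_\tau)|=1$.

Identify opposite sides in every parallelogram of $\tau$. Each resulting class of edges is a strip, whose ends lie on triangles or on $\partial\Delta$. Consider the graph whose edges are these strips, and whose vertices are the triangles of $\tau$ and the exterior of $\Delta$. Taking increments along edges identifies $\Lambda_\tau$ modulo constants with the lattice of integer flows on this graph. The chosen $r-1$ increments are a coordinate system on the space of real flows, so the corresponding edges form the complement of a spanning forest. Therefore they are also a coordinate system on the lattice of integer flows. $\quad\Box$

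\section{Affine Pl\"ucker formulas}

In Sections \ref{Sin} and \ref{Sfan}, we express the initial cycles of $V$ and the tropical fans of its preimages in terms of the visible part. With Proposition \ref{propsev}, this gives Theorems \ref{th1} and \ref{th2}.2. Theorem \ref{th2}.1 is proved in Section \ref{Sthom}, and Theorem \ref{th3} in Sections \ref{Ssec} and \ref{Sdual}. Examples are collected in Section \ref{Sex}.

From now on, $\mathfrak V$ is any list equivalent to the visible part of $V$.

\subsection{Initial cycles}\label{Sin}

\begin{propos}\label{propin}
For generic strictly concave $\omega$ and $|J|=\delta$, the multiplicity of $\{c_a=0,\ a\in J\}$ in $\In_\omega V$ is the sum of $m\cdot[\Z^{A\setminus J}:\Lambda|_{A\setminus J}]$ over all $(\sigma,\Lambda,m)\in\mathfrak V$ such that $\nu<_J\omega$ for some $\nu\in\sigma$.
\end{propos}
{\sc Proof.} Apply \cite[Theorem 2.2]{DFS} to a component $W\subset\C^B$. For generic $\omega$, the orthant $\{\xi\in\R^B\,|\,\xi<_J\omega\}$ meets $\Trop W$ transversally at interior points of maximal cones. That theorem states that the sought multiplicity for $W$ is the sum over these points of $m_C$ times the index, in $\Z^{A\setminus J}$, of the projection of the integer lattice of $C$.

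Transversality means that the projection $C\to\R^{A\setminus J}$ is injective. By Lemma \ref{ltouch}, the points of $A\setminus J$ are vertices of the subdivision, so this projection factors through the concave hull. Hence $C$ is visible, and the index equals $[\Z^{A\setminus J}:\Lambda_C|_{A\setminus J}]$. By the same lemma, a visible cone meets the orthant if and only if $\nu<_J\omega$ for some $\nu\in\hat C$. This proves the statement for the visible part itself.

The resulting sum equals $\sum_{\nu<_J\omega}\mathfrak V_\alpha(\nu)$ for $\alpha=\bigwedge_{a\notin J}d\nu(a)$. For generic $\omega$, the orthant misses any given cone of dimension less than $r$, so the sum depends only on the equivalence class of $\mathfrak V$. $\quad\Box$

\subsection{Tropical fan of the stratum}\label{Sfan}

Let $P$ have lattice fibers, set $T=\CC^k$, and let $c=(c_a):T\to\C^A$ be given by generic polynomials with Newton polytopes $P_a$. At every point of $T$, the values $c_a(t)$ can be prescribed arbitrarily. So, by the Bertini theorem, the preimage of a given subvariety of $\C^A$ under a generic $c$ is empty or generically reduced of the same codimension. In particular, the set $D$ of Theorem \ref{th2} is dense in $c^{-1}(V_\delta)$.

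Keep the notation of Section \ref{Sintropl}, and fix a generic strictly concave $\eta$. For $J\subset A$, a cone $\kappa\in\Sigma$ of codimension $|J|$ and $(\sigma,\Lambda,m)\in\mathfrak V$, consider the polyhedron
$$\Pi=\{(w,\nu)\in\kappa\times\sigma\ |\ \nu<_Jh(w)+\eta\}.$$
The function $h(w)+\eta$ is strictly concave. So, if $\Pi$ is not empty, Lemma \ref{ltouch} shows that the linear map $\varphi(w,\nu)=(\nu-h(w))|_{A\setminus J}$ takes integer values on $N_\kappa\oplus\Lambda$. Since $\eta$ is generic, $\varphi$ then has finite cokernel, and $\dim\Pi=k-\delta$.

Discard $\Pi$ unless its projection $\Pi'\subset\R^k$ has dimension $k-\delta$. For the remaining ones, choose a homomorphism $\ell:\Z^k\to\Z^{k-\delta}$ that is bijective on the integer vectors parallel to $\Pi'$, and assign to $\Pi'$ the weight
$$m_J(\kappa)\cdot m\cdot\bigl|\det\bigl(\varphi\oplus\ell:N_\kappa\oplus\Lambda\to\Z^{A\setminus J}\oplus\Z^{k-\delta}\bigr)\bigr|.\eqno{(2)}$$
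The last factor does not depend on $\ell$: it is the order of the cokernel of $\varphi$ times the index of the projection of $\ker\varphi$ in its saturation in $\Z^k$.

\begin{theor}\label{thfan}
The tropical fan of $c^{-1}(V)$ is the sum of the $(k-\delta)$-dimensional recession cones of the polyhedra $\Pi'$, taken with the weights $(2)$.
\end{theor}
{\sc Proof.} For a component $W\subset\C^B$, consider the complete intersection $\Gamma\subset T\times\CC^B$ given by $y_a=c_a(t)$ for $a\in B$ and $c_a(t)=0$ for $a\notin B$. It is generic for its Newton polytopes, so the multiplicity of its tropical fan at a covector $(w,\xi)$ is the mixed volume of the faces supported by this covector (\cite[Section 4]{ST}).

For $a\in B$, the Newton polytope is a pyramid over $P_a$. Its supported face is the apex, the pyramid over the $w$-face of $P_a$, or this $w$-face itself, according to whether $\xi(a)$ is greater than, equal to, or less than $h_a(w)$. Modulo the span of the faces of $P_a$, the pyramids become segments that form a lattice basis. Hence $\Trop\Gamma$ consists of the cones
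$$K_{J,\kappa}=\{(w,\xi)\in\kappa\times\R^B\ |\ \xi<_Jh(w)\},\qquad J\supset A\setminus B,\quad {\rm codim}\,\kappa=|J|,$$
with multiplicities $m_J(\kappa)$.

The set $c^{-1}(W\cap\CC^B)$ is the isomorphic projection of $\Gamma\cap(T\times W)$. Rescaling the polynomials $c_a$ translates $\Gamma$, so we may assume that $\Gamma$ is a generic translate. Then the tropical fan of the intersection is given by the displacement rule \cite{FS}. Since $\R^k\times\Trop W$ is invariant under shifts along $\R^k$, we can use the displacement $(0,\eta)$. The rule says that the fan is the sum of the $(k-\delta)$-dimensional cones $\overline K_{J,\kappa}\cap(\R^k\times\overline C)$ over the pairs such that
$$\xi<_Jh(w)+\eta\ \mbox{ for some }w\in\kappa,\ \xi\in C.\eqno{(3)}$$
The weight of a pair is $m_J(\kappa)\,m_C$ times the order of the cokernel of the map $(w,\xi)\mapsto(\xi-h(w))|_{A\setminus J}$ on the integer lattices. The cone of a pair is the recession cone of the polyhedron of solutions of $(3)$.

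Now project to $\R^k$. By \cite[Theorem 1.1]{ST}, only the cones that project injectively contribute, and their weights are multiplied by the index of the projected lattice. If a cone projects injectively, then $C\to\R^{A\setminus J}$ is injective. As in Proposition \ref{propin}, Lemma \ref{ltouch} shows that $C$ is visible, that $(3)$ is equivalent to $\hat\xi<_Jh(w)+\eta$, and that the weight equals $(2)$. Summing over $W$ proves the statement for the visible part itself.

Finally, the determinant in $(2)$ is the value on $\Lambda$ of an $r$-form that depends only on $J$, $\kappa$ and $\ell$. For generic $\eta$, the pairs $(w,\nu)$ with $\nu$ in a given cone of dimension less than $r$ form a subset of $\Pi$ of dimension less than $k-\delta$. So the sum of the weighted polyhedra $\Pi'$ depends, up to subdivision, only on the equivalence class of $\mathfrak V$. The same is then true for the sum of their recession cones. $\quad\Box$

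\vspace{1ex}
For $V=V_\delta$ and $k=\delta$, this is Theorem \ref{th2}.2.

\vspace{1ex}
{\sc Proof of Corollary \ref{corbound}.} The substitution $t_i\mapsto t_i^M$ multiplies the number of isolated points of $D$ by $M^\delta$ and produces a polytope with lattice fibers. Since $\delta$-nodal polynomials form an open subset of $V_\delta$, every isolated point of $D$ is an isolated intersection point of the graph of $c$ and $T\times V_\delta$. These varieties have complementary dimensions, so such a point survives a small generic perturbation of $c$. It remains to apply Theorem \ref{th2}.2. $\quad\Box$

\subsection{The Thom polynomial}\label{Sthom}

Consider a term order, for which the initial cycle of $V$ is $\sum\mu(J)\{c_a=0,\ a\in J\}$. On its closed Gr\"obner cone, set
$$\Theta_V(\omega)=\sum_J\mu(J)\prod_{a\in J}\omega(a).$$
Recall that the torus-equivariant class (the multidegree) of a subscheme of $\C^A$ does not change under Gr\"obner degenerations, see \cite[Section 8.5]{MS}. So, for integer $\omega$, the number $\Theta_V(\omega)$ is the equivariant class of $\In_\omega V$ with respect to the one-parameter subgroup $\omega$. In particular, it does not depend on the choice of a Gr\"obner cone containing $\omega$, and $\Theta_V$ is a continuous piecewise polynomial function on $\R^A$. By Theorem \ref{th1}, its restriction to $\mathcal C$ for $V=V_\delta$ is $\Theta_\delta$.

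Let $X\supset T$ be a smooth projective toric variety, such that $h$ is linear on every cone of its fan and maps it into a closed Gr\"obner cone. The bundle $E=\bigoplus_a\mathcal O(P_a)$ on $X$ is globally generated and restricts to $T\times\C^A$ over $T$. Let $\mathcal V\subset E$ be the closure of $T\times V$. Over the chart of a cone on which $h_a(w)=\langle w,b_a\rangle$, the functions $y_a=c_at^{-b_a}$ are fiber coordinates on $E$.

\begin{lemma}\label{lflat}
1) The scheme $\mathcal V$ is flat over $X$. For $t\in T$ and integer $w$ in the cone, its fiber over $\lim_{z\to\infty}tz^w$ is $\In_{h(w)}V$ with the coordinates multiplied by $t^{-b_a}$.

2) Its class in $A^\delta(E)=A^\delta(X)$ is represented by $\Theta_V\circ h$.
\end{lemma}
{\sc Proof.} Take the reduced Gr\"obner basis for a term order whose cone contains the image of our cone. In the coordinates $y$, its element $c^u+\sum\gamma_vc^v$ becomes, after division by a monomial in $t$,
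$$y^u+\sum\gamma_v\,t^{\sum_a(v_a-u_a)b_a}\,y^v.$$
The coefficients are regular on the chart, because $\sum_a(v_a-u_a)h_a\leqslant0$ on the cone. These polynomials are monic, and the remainders in Buchberger's criterion vanish, because they vanish over $T$. So the quotient by these polynomials is a free module over the coordinate ring of the chart, and they define $\mathcal V$. At the limit point, they specialize to the rescaled $h(w)$-initial forms of the basis, which generate the initial ideal (\cite[Corollary 1.9]{St}). This proves Part 1.

The action $t'\cdot(t,c)=(t't,c)$ extends to $E$ and preserves $\mathcal V$. By \cite{Br}, restriction to the fixed points identifies $A_T^\bullet(E)=A_T^\bullet(X)$ with the ring of piecewise polynomial functions on the fan, so that the first Chern class of $\mathcal O(P_a)$ is $h_a$. By flatness, the class of $\mathcal V$ restricts at a fixed point to the equivariant class of the fiber. Degenerating the fiber to the monomial initial scheme, we see that this class is $\sum\mu(J)\prod_{a\in J}h_a$. $\quad\Box$

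\vspace{1ex}
{\sc Proof of Theorem \ref{th2}.1.} The polynomials $c_a$ form a generic section of $E$. Since $E$ is globally generated, the preimage of $\mathcal V$ is generically reduced of codimension $\delta$, and the preimage of $\mathcal V\setminus(T\times V_\delta)$ has larger codimension. So the closure of $D$ in $X$ has the class of $\mathcal V$. By Lemma \ref{lflat}.2, this class is $\Theta_\delta\circ h$ for every sufficiently fine $X$. $\quad\Box$

\subsection{The balanced weight on the secondary fan}\label{Ssec}

We prove Theorem \ref{th3}.1--2. Denote the cones of the secondary fan by $(\tau,H)$, where $\tau$ is the subdivision, and $H=\{a\,|\,w(a)<\hat w(a)\}$ is any set of non-vertices of $\tau$. This cone is $\sigma_\tau-\R_{>0}^H$, and its dimension is $\dim\sigma_\tau+|H|$.

\vspace{1ex}
{\sc Uniqueness.} Suppose that a balanced weight vanishes on the cones with $H=\varnothing$. We prove that it vanishes on $(\tau,H)$ by induction on $|H|$. Write a point $a\in H$ as a convex combination $\sum\lambda_bb$ of the vertices of a cell of $\tau$. The linear function $w(a)-\sum\lambda_bw(b)$ vanishes on the facet $(\tau,H\setminus\{a\})$, but not on $(\tau,H)$. Every other cone adjacent to this facet either has the same subdivision $\tau$, and then the function vanishes on it, or has a finer subdivision and the set $H\setminus\{a\}$, and then its weight is zero by induction. So the balancing condition at the facet forces the weight of $(\tau,H)$ to vanish.

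\vspace{1ex}
{\sc Existence.} We apply Theorem \ref{th2} to a universal family. Let $\R^k=\R^A$ and
$$P_a=M\cdot\Bigl\{\lambda\in\R_{\geqslant0}^A\ \Bigl|\ \sum\lambda_b=1,\ \sum\lambda_bb=a\Bigr\},$$
where the integer $M>0$ is chosen so that all $P_a$ are lattice polytopes. They are the fibers of the simplex with the vertices $(b,Me_b),\ b\in A$, and we have $h(w)=M\hat w$. So we can take the secondary fan for $\Sigma$. Define
$$\mathfrak S_\delta=M^{-\delta}\Trop D.$$
This fan is balanced and non-negative, and is represented by $\Theta_\delta(\hat w)$. It remains to find its support and its weights inside $\mathcal C$.

Consider a triple $(J,\kappa,\tau)$ that contributes to Theorem \ref{thfan}, and let $w\in\overline\kappa$. Since $m_J(\kappa)\ne0$, the $w$-face of $P_a$ is not a point for $a\in J$. So $J$ contains no vertices of the subdivision of $w$. Hence a concave function $\nu\leqslant M\hat w$ that equals $M\hat w$ on $A\setminus J$ equals it everywhere. The recession cone of $\Pi'$ is therefore
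$$\{w\in\overline\kappa\ |\ \hat w\in\overline\sigma_\tau\}.$$
It is a union of cones of the secondary fan, so $\mathfrak S_\delta$ is a weight on this fan.

A codimension $\delta$ cone inside $\mathcal C$ can lie in this recession cone only if it is $\sigma_\tau$ itself. In that case, $J$ is the set of all non-vertices of $\tau$, by the previous paragraph and Lemma \ref{ltouch}. The subdivision $\tau'$ of $\kappa$ refines $\tau$ and has the same vertices. At these vertices, we have $M\hat w=\nu-\eta$ for $(w,\nu)\in\Pi$. Since $\eta$ is generic, $\tau'$ cuts every parallelogram of $\tau$ along the diagonal prescribed by $-\eta$. Counting dimensions, we obtain $\kappa=\sigma_{\tau'}$.

Thus only one triple can contribute to the weight of $\sigma_\tau$. Its polyhedron $\Pi$ is not empty: take $\nu$ far from the boundary of $\sigma_\tau$, and let $Mw$ be the concave hull of the restriction of $\nu-\eta$ to the vertices. The inequalities on $J$ then follow from strict concavity of $Mw+\eta$.

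Let $i$ be the index of the projection of $N_\kappa$ in $\Z^{A\setminus J}$. It is also the index of the projection of the orthogonal lattice $N_\kappa^\perp$ in $\Z^J$. So $i\cdot m_J(\kappa)$ is the lattice mixed volume of the projections to $\R^J$ of the $\kappa$-faces of $P_a,\ a\in J$. The $a$-th projection contains the segment $[0,Me_a]$ and lies in $M$ times the standard simplex. By monotonicity, $i\cdot m_J(\kappa)=M^{|J|}$.

Finally, $\varphi(w,\nu)=(\nu-Mw)|_{A\setminus J}$, and $\Pi'$ is parallel to $\sigma_\tau$. So the determinant in $(2)$ equals $i\,M^{|A\setminus J|-r}/[\Lambda_\tau:\Lambda_\tau\cap\Z^A]$ in absolute value. The weight $(2)$ is therefore $M^\delta m(\tau)/[\Lambda_\tau:\Lambda_\tau\cap\Z^A]$, as required. $\quad\Box$

\subsection{The class in the secondary toric variety}\label{Sdual}

We prove Theorem \ref{th3}.3 by specializing the generic family of Section \ref{Ssec} to the tautological one.

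That family is quasihomogeneous with respect to $G\subset\CC^A$. We restrict it to the subtorus $T$, on which the coordinates at the vertices of a fixed unimodular triangle in $A$ equal 1. Thus $T\times G=\CC^A$, and now $k=|A|-3$. Choose $X\supset T$ as in Section \ref{Sthom}, with a fan refining the secondary one. The map $t\mapsto t^M$ extends to a morphism $\pi:X\to X_{\rm sec}$ of degree $M^k$. By Lemma \ref{lflat}.2, the class of $\mathcal V$ is $M^\delta\mathfrak S_\delta=\pi^*\mathfrak S_\delta$. So every section $s$ of $E$ satisfies
$$\pi_*s^*[\mathcal V]=M^k\,\mathfrak S_\delta\cap[X_{\rm sec}].\eqno{(4)}$$
Since $Me_a\in P_a$, we can take $s=(t_a^M)_{a\in A}$. The left hand side is then represented by a cycle of dimension $r-3$ supported on $Y=\pi(s^{-1}\mathcal V)$.

We first show that $\dim\bigl(Y\setminus(U/G)\bigr)<r-3$. The chart $U/G$ corresponds to the cone of all $w$ such that $\hat w$ is affine. Consider an orbit of $X$ that consists of the points $p=\lim_{z\to\infty}tz^w$, where $\hat w$ is not affine, and let $(\tau,H)$ be the secondary cone of $w$. Define $u\in\CC^{A\setminus H}\subset\C^A$ by $u_a=t_a^M$ for $a\notin H$. By Lemma \ref{lflat}.1, we have $s(p)\in\mathcal V$ if and only if $u\in\In_{\hat w}V_\delta$.

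The point $\pi(p)$ is the class of $t^M$ modulo the subtorus generated by the span of $(\tau,H)$. So it depends only on $u$, and does not change under the action of the torus generated by $G$ and $z^{M\hat w}$. This torus preserves the $r$-dimensional set $\In_{\hat w}V_\delta$. Its orbits in $\CC^{A\setminus H}$ are 4-dimensional, because $A\setminus H$ contains all vertices of $\tau$, and $\hat w$ is not affine on them. So our orbit of $X$ contributes a set of dimension at most $r-4$ to $Y$.

It is therefore enough to compute the cycle over $U/G$. On the cones of $\pi^{-1}(U/G)$, the map $h$ takes values in affine functions, so we can choose the vectors $b_a$ such that $(t^{b_a})_{a\in A}\in G$. Then $E$ and $\mathcal V$ are the bundles with fibers $\C^A$ and $V_\delta$ associated with a principal $G$-bundle, and $s$ takes values in $U$. In other words, $s$ lifts $\pi$ to a morphism from $\pi^{-1}(U/G)$ to the smooth orbifold $[U/G]$, proper of degree $M^k$, and $s^*[\mathcal V]$ is the pull-back of the cycle $[(V_\delta\cap U)/G]$. By the projection formula, the left hand side of $(4)$ equals $M^k[\overline V_\delta]$. $\quad\Box$

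\subsection{Examples}\label{Sex}

\begin{exa}
Let $\delta=1$, and let $a$ be an interior point of $\Delta$ that has valence $v$ in the unimodular triangulation of $\omega$. To find $\mu_\omega(\{a\})$, we lower the value $\omega(a)$. Every flip passes through a 1-nodal subdivision with a unit parallelogram, contributes 1, and decreases the valence of $a$ by 1. Eventually $a$ ceases to be a vertex. This happens either at valence 3, inside a triangle of doubled area 3, or at valence 4, on the common edge of two triangles of doubled area 2. The last contribution is 3 or 4 respectively. So $\mu_\omega(\{a\})=v$, in agreement with the exponent of $c_a$ in the extreme monomial of the discriminant \cite{GKZ}.
\end{exa}

\begin{exa}\label{exdiam}
Let $\Delta=\conv\{\pm e_1,\pm e_2\}$ and $\delta=2$. The only 2-nodal subdivision is the trivial one, and its multiplicity is 1. We have $\mu_\omega(J)=1$ if $J$ consists of $0$ and an end of the diagonal with the larger sum of $\omega$, and $\mu_\omega(J)=0$ otherwise. Hence
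$$\Theta_2(\omega)=\omega(0)\cdot\max\bigl(\omega(e_1)+\omega(-e_1),\ \omega(e_2)+\omega(-e_2)\bigr).$$
So the number of binodal fibers in a two-parameter family is the mixed area of $P_0$ and $\conv\bigl((P_{e_1}+P_{-e_1})\cup(P_{e_2}+P_{-e_2})\bigr)$, and the only weight of $\mathfrak S_2$ is $1/2$. This agrees with a direct computation: $V_2$ is given by $c_0=0$ and $c_{e_1}c_{-e_1}=c_{e_2}c_{-e_2}$, and $V_2\cap U$ is one $G$-orbit with a stabilizer of order 2.
\end{exa}

\begin{exa}
Let $\Delta=[0,\delta]\times[0,1]$. The only $\delta$-nodal subdivision consists of unit squares. Set $d_j=\omega(j,1)-\omega(j,0)$. For every $i=0,\ldots,\delta$, Theorem \ref{th1} involves one function $\nu$, which agrees with $\omega$ on the $i$-th column and is given by
$$\nu(j,0)=\nu(j,1)-d_i=\min\bigl(\omega(j,0),\,\omega(j,1)-d_i\bigr).$$
Hence
$$\Theta_\delta(\omega)=\sum_{i=0}^{\delta}\ \prod_{d_j>d_i}\omega(j,1)\prod_{d_j<d_i}\omega(j,0).$$
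Here $V_\delta$ is the variety of $2\times(\delta+1)$ matrices of rank at most 1, and the summands correspond to the simplices of a staircase triangulation of the prism, which describes its initial cycle.
\end{exa}

\begin{thebibliography}{DHT}

\bibitem[Al]{Al} V. Alexeev, {\it Complete moduli in the presence of semiabelian group action}, Ann. of Math. 155 (2002).

\bibitem[Br]{Br} M. Brion, {\it Piecewise polynomial functions, convex polytopes and enumerative geometry}, Banach Center Publ. 36 (1996); {\it Equivariant Chow groups for torus actions}, Transform. Groups 2 (1997).

\bibitem[DFS]{DFS} A. Dickenstein, E. M. Feichtner, B. Sturmfels, {\it Tropical discriminants}, J. Amer. Math. Soc. 20 (2007), arXiv:math/0510126.

\bibitem[DHT]{DHT} A. Dickenstein, M. I. Herrero, L. F. Tabera, {\it Arithmetics and combinatorics of tropical Severi varieties of univariate polynomials}, Israel J. Math. 221 (2017).

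\bibitem[E]{E} A. Esterov, {\it Characteristic classes of affine varieties and Pl\"ucker formulas for affine morphisms}, J. Eur. Math. Soc. 20 (2018), arXiv:1305.3234.

\bibitem[EK]{EK} A. Esterov, A. Khovanskii, {\it Elimination theory and Newton polytopes}, Funct. Anal. Other Math. 2 (2008).

\bibitem[Fi]{Fi} A. Fink, {\it Tropical cycles and Chow polytopes}, arXiv:1001.4784.

\bibitem[FS]{FS} W. Fulton, B. Sturmfels, {\it Intersection theory on toric varieties}, Topology 36 (1997).

\bibitem[GKZ]{GKZ} I. Gelfand, M. Kapranov, A. Zelevinsky, {\it Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem[KSZ]{KSZ} M. Kapranov, B. Sturmfels, A. Zelevinsky, {\it Chow polytopes and general resultants}, Duke Math. J. 67 (1992).

\bibitem[Ka]{Ka} E. Katz, {\it Tropical invariants from the secondary fan}, Adv. Geom. 9 (2009), arXiv:math/0604290.

\bibitem[Kz]{Kz} M. Kazarian, {\it Multisingularities, cobordisms, and enumerative geometry}, Russian Math. Surveys 58 (2003).

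\bibitem[KH]{KH} P. Kennedy-Hunt, {\it Logarithmic Pandharipande--Thomas spaces and the secondary polytope}, preprint, 2021.

\bibitem[KP]{KP} S. Kleiman, R. Piene, {\it Node polynomials for families: methods and applications}, Math. Nachr. 271 (2004).

\bibitem[KS]{KS} S. Kleiman, V. Shende, {\it On the G\"ottsche threshold}, with an appendix by I. Tyomkin, Clay Math. Proc. 18 (2013).

\bibitem[M]{M} G. Mikhalkin, {\it Enumerative tropical algebraic geometry in $\R^2$}, J. Amer. Math. Soc. 18 (2005), arXiv:math/0312530.

\bibitem[MS]{MS} E. Miller, B. Sturmfels, {\it Combinatorial commutative algebra}, Springer, 2005.

\bibitem[OP]{OP} B. Osserman, S. Payne, {\it Lifting tropical intersections}, Doc. Math. 18 (2013).

\bibitem[Sh]{Sh} E. Shustin, {\it Patchworking singular algebraic curves, non-Archimedean amoebas and enumerative geometry}, arXiv:math/0211278.

\bibitem[St]{St} B. Sturmfels, {\it Gr\"obner bases and convex polytopes}, Amer. Math. Soc., 1996.

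\bibitem[ST]{ST} B. Sturmfels, J. Tevelev, {\it Elimination theory for tropical varieties}, Math. Res. Lett. 15 (2008).

\bibitem[Y1]{Y1} J. J. Yang, {\it Tropical Severi varieties}, arXiv:1108.5839.

\bibitem[Y2]{Y2} J. J. Yang, {\it Secondary fans and tropical Severi varieties}, arXiv:1307.2879.

\end{thebibliography}

\end{document}
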